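\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\title{On almost transitive $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\RA}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Prim}{{\rm Prim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\subjclass[2020]{Primary: 46B04, 46L05. Secondary: 46L35}
\keywords{Almost transitive norms, Wood's conjecture, isometries of $C^*$-algebras, purely infinite $C^*$-algebras}

\begin{abstract}
We settle the non-commutative case of Wood's conjecture on almost transitive norms. There is an infinite-dimensional, separable, nuclear, prime $C^*$-algebra whose isometry group has dense orbits on the unit sphere, whereas $\C$ is the only simple $C^*$-algebra with this property. More generally, a non-commutative $C^*$-algebra is almost transitive if and only if it is purely infinite, none of its quotients contains a non-zero projection, and its Jordan automorphisms act with dense orbits on the normalised norm functions on its ideal lattice.
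\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The conjecture of Wood and its non-commutative form}
A Banach space is {\em transitive} if its surjective linear isometries act transitively on the unit sphere, and {\em almost transitive} if every orbit is dense in the sphere. In connection with Mazur's rotation problem, much work has gone into deciding which members of the classical families of Banach spaces have these properties (see the surveys \cite{BR2,CFR}). For spaces of continuous functions, the guiding question was the conjecture of G. Wood \cite{W} that $C_0(L)$ can only be almost transitive if the locally compact space $L$ is a single point. P. Greim and M. Rajagopalan \cite{GR} proved this for real scalars.

The complex spaces $C_0(L)$ are the commutative $C^*$-algebras, and J. Becerra Guerrero and \'A. Rodr\'iguez-Palacios \cite{BR1} carried the question over to all $C^*$-algebras and to $JB^*$-triples. They studied whether a transitive $JB^*$-triple must be a Hilbert space, which for a $C^*$-algebra means that it must be $\C$. Among other things, they extended the known criterion for transitivity of $C_0(L)$ to arbitrary $C^*$-algebras and showed that the Calkin algebra has the weaker property of convex transitivity.

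Wood's conjecture was later refuted, independently, by K. Kawamura \cite{Kaw} and F. Rambla \cite{Ra}, who took for $L$ the pseudo-arc with one point removed. Another example was found by J. P. Boro\'nski and M. Smith \cite{BS}. Ultrapowers of these spaces are transitive $C^*$-algebras. All of them are commutative, however, and so the following part of the question remained.

\begin{prob}[Wood's problem for non-commutative $C^*$-algebras]\label{wood}
Is there a non-commutative almost transitive $C^*$-algebra? If so, can it be prime, or even simple?
\end{prob}

For preduals of von Neumann algebras, non-commutative examples are provided by the theorem of A. Connes and E. St\o rmer \cite{CS} on factors of type ${\rm III}_1$. For $C^*$-algebras we know of no earlier example. Nor can one be produced by tensoring a commutative example with a matrix algebra, the compact operators or a Cuntz algebra, as Theorem \ref{main2} below shows.

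Our example is an algebra $\RA$ whose ideals form a chain isomorphic to $[0,1]$. It was studied by M. R\o rdam \cite{Ro2}, following a construction of J. Mortensen \cite{Mo}, as an instance of a purely infinite AH-algebra.

\begin{thm}\label{main1}
R\o rdam's algebra $\RA$, which is separable, nuclear, prime and non-commutative, is almost transitive. More generally, $\RA\otimes B$ is almost transitive for every simple $C^*$-algebra $B$.
\end{thm}

On the other hand, very mild hypotheses force an almost transitive $C^*$-algebra to be commutative. This completes the answer to Problem \ref{wood}.

\begin{thm}\label{main2}
Let $A$ be an almost transitive $C^*$-algebra. Then $A$ is commutative as soon as one of the following holds.
\begin{enumerate}
\item Some quotient of $A$ contains a non-zero projection.
\item Some quotient of $A$ has a non-zero simple ideal.
\item $A$ has a tracial state.
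\end{enumerate}
In particular, $\C$ is the only simple almost transitive $C^*$-algebra.
\end{thm}

\subsection{Orbits and ideal lattices}
Both theorems come from a description of almost transitivity that is valid for all non-commutative $C^*$-algebras, with no assumption of separability or nuclearity. It involves the following invariant.

\begin{defi}
The {\em norm function} of an element $x$ of a $C^*$-algebra $A$ is the function $\check x$ on the lattice of closed two-sided ideals of $A$ given by
$$
\check x(J)=\norm{x+J}_{A/J}.
$$
\end{defi}

\begin{thm}\label{main3}
A non-commutative $C^*$-algebra $A$ is almost transitive if and only if
\begin{itemize}
\item[(a)] $A$ is purely infinite,
\item[(b)] no quotient of $A$ contains a non-zero projection, and
\item[(c)] the group of Jordan $*$-automorphisms of $A$ acts with uniformly dense orbits on the set $\{\check x\mid \norm x=1\}$.
\end{itemize}
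\end{thm}

Thus pure infiniteness, an algebraic property, is imposed by the symmetry of the unit ball. Once (a) and (b) hold, the only thing that matters is how the Jordan automorphisms permute the ideals. The reason is the following formula, in which $\tilde A$ is the unitisation of $A$.

\begin{thm}\label{main4}
Suppose $A$ satisfies {\rm (a)} and {\rm (b)}. Then, for all $x,y\in A$,
$$
\inf\big\{\norm{uxv-y}\;\big|\; u,v\in \tilde A\text{ unitary}\big\}=\norm{\check x-\check y}_\infty.
$$
\end{thm}

As applications, we obtain a transitive prime $C^*$-algebra of infinite dimension and determine which separable exact $C^*$-algebras embed into almost transitive ones.


\section{Notation and background}

\subsection{Notation}
All $C^*$-algebras are complex, all ideals are closed and two-sided, and all isometries are linear and surjective. Simple algebras are non-zero by convention. We write $\tilde A=A+\C1$ for $A$ with a new unit adjoined and, if $B\subseteq A$ is a $C^*$-subalgebra, we identify $\tilde B$ with $B+\C1\subseteq \tilde A$.

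For $a\in A_+$, let $A_a=\overline{aAa}$ be the hereditary subalgebra and $I(a)$ the ideal generated by $a$. For $t\geqslant 0$, let $p_t(a)\in \tilde A^{**}$ be the spectral projection of $a$ associated to the interval $(t,\infty)$. We recall that a positive $c\in A$ belongs to $A_a$ if and only if $p_0(c)\leqslant p_0(a)$. Also, a hereditary subalgebra containing $x^*x$ and $xx^*$ contains $x$. Observe that $x$, $x^*$ and $|x|=(x^*x)^{1/2}$ have the same norm function, that $\norm{\check x-\check y}_\infty\leqslant\norm{x-y}$, and that, for $a\in A_+$ and any ideal $J$,
\begin{equation}\label{level}
(a-t)_+\in J\quad\Longleftrightarrow\quad \check a(J)\leqslant t.
\end{equation}

Finally, for $0<s<t$, we let $h_{s,t}$ be the tent function that vanishes outside $(s,t)$ and takes the value $1$ at $\frac{s+t}2$.

\subsection{Isometries and polar decompositions}
A {\em Jordan $*$-automorphism} of $A$ is a linear bijection $\theta\colon A\to A$ preserving adjoints and squares. Such a map is isometric and order preserving, satisfies $\theta(xyx)=\theta(x)\theta(y)\theta(x)$, and commutes with the continuous functional calculus of self-adjoint elements. Since closed Jordan ideals of a $C^*$-algebra are ideals \cite{CY}, $\theta$ permutes the ideals of $A$, and the norm function of $\theta(x)$ is $J\mapsto \check x(\theta^{-1}(J))$. This is the action referred to in Theorem \ref{main3}.

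\begin{thm}[R. V. Kadison \cite{Kad}, A. L. T. Paterson and A. M. Sinclair \cite{PS}]\label{kadison}
The isometries of a $C^*$-algebra $A$ are the maps $x\mapsto u\theta(x)$, where $\theta$ is a Jordan $*$-automorphism of $A$ and $u$ is a unitary multiplier of $A$.
\end{thm}

We shall also need the following result on unitary extensions.

\begin{thm}[G. K. Pedersen, Theorem 5 in \cite{Pe}]\label{pedersen}
Let $x$ be a norm limit of invertible elements of a unital $C^*$-algebra $D$ and let $x=w|x|$ be its polar decomposition in $D^{**}$. Then, for every $\delta>0$, there is a unitary $u\in D$ with $u\,p_\delta(|x|)=w\,p_\delta(|x|)$.
\end{thm}

\subsection{Cuntz comparison}
For positive $a,b$ in $A$, or in matrix algebras over $A$, one writes $a\precsim b$ if $a=\lim_n r_n^*br_n$ for some $r_n$, and $a\sim b$ if $a\precsim b\precsim a$. The relation $\precsim$ is transitive and compatible with direct sums, and $a\precsim b$ implies $a\in I(b)$ when $a,b\in A$. For fixed $b$, the set of $a$ with $a\precsim b$ is closed. The following facts are standard (see Section 2 of \cite{KR}).
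\begin{itemize}
\item[(C1)] $x^*x\sim xx^*$ and $a\sim a^2$. If $a\in A_b$, in particular if $a\leqslant b$, then $a\precsim b$.
\item[(C2)] If $ab=0$, then $a\oplus b\sim a+b$.
\item[(C3)] If $\norm{a-b}<\eps$, then $(a-\eps)_+\precsim b$.
\item[(C4)] If $a\precsim b$ and $\eps>0$, there is $x$ with $x^*x=(a-\eps)_+$ and $xx^*\in A_b$.
\end{itemize}

Following E. Kirchberg and M. R\o rdam \cite{KR}, $A$ is {\em purely infinite} if it has no characters and $a\precsim b$ for all $a,b\in A_+$ with $a\in I(b)$. By Theorem 4.16 of \cite{KR}, this is equivalent to having $a\oplus a\precsim a$ for all $a\in A_+$. Every algebra of the form $B\otimes\OO_\infty$ is purely infinite \cite{KR}, and every simple purely infinite algebra contains a non-zero projection (see Proposition 4.1.1 in \cite{Ro1}).


\section{Almost transitivity and pure infiniteness}

\subsection{A comparison property}
We first merge conditions (a) and (b) of Theorem \ref{main3} into a single condition. It says that the upper part of a positive element is dominated by any spectral band below it.

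\begin{defi}
A $C^*$-algebra $A$ has {\em property $(\star)$} if
$$
(a-t)_+\precsim h_{s,t}(a)
$$
for all $a\in A_+$ and $0<s<t$.
\end{defi}

\begin{prop}\label{star}
A $C^*$-algebra $A$ has property $(\star)$ if and only if it is purely infinite and none of its quotients contains a non-zero projection.
\end{prop}

\begin{proof}
Assume $(\star)$ and let $a\in A_+$ and $0<s<t$. Since $(a-t)_+$ and $h_{s,t}(a)$ are orthogonal elements of $A_a$,
$$
(a-t)_+\oplus(a-t)_+\precsim (a-t)_+\oplus h_{s,t}(a)\sim (a-t)_++h_{s,t}(a)\precsim a.
$$
Letting $t\to 0$, we get $a\oplus a\precsim a$, so $A$ is purely infinite. Now let $p\in A/J$ be a projection and lift it to some $a\in A_+$. Then $h_{1/4,1/2}(a)\in J$, whence $(a-\frac12)_+\in J$ by $(\star)$, and therefore $p=0$.

For the converse, let $a\in A_+$ and $0<s<t$, and set $J=I(h_{s,t}(a))$. The spectrum of $a+J$ is disjoint from $(s,t)$, so the spectral projection of $a+J$ associated to $[t,\infty)$ belongs to $A/J$. By assumption it is $0$. Hence $(a-t)_+\in J$, and pure infiniteness gives $(a-t)_+\precsim h_{s,t}(a)$.
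\end{proof}

\subsection{Moving the comparison along an orbit}
To derive $(\star)$ from almost transitivity, we shall build one element that satisfies the comparison with room to spare and then move it by isometries. Jordan automorphisms need not be multiplicative, so we must check that they respect the equivalence involved.

\begin{lemma}\label{jordan}
Let $\theta$ be a Jordan $*$-automorphism of $A$ and let $x\in A$ satisfy $x^2=0$. Then $\theta(x^*x)\sim\theta(xx^*)$.
\end{lemma}

\begin{proof}
Put $c=x^*x$, $d=xx^*$ and $k=x+x^*$. From $x^2=0$ we get
$$
cd=0,\qquad k^2=c+d,\qquad kck=d^2.
$$
Setting $y=\theta(k)\theta(c^{1/2})$, it follows that
$$
y^*y=\theta(c^{1/2}k^2c^{1/2})=\theta(c)^2\qquad\text{and}\qquad yy^*=\theta(kck)=\theta(d)^2.
$$
Now apply (C1).
\end{proof}

\begin{thm}\label{necessary}
Every non-commutative almost transitive $C^*$-algebra $A$ has property $(\star)$.
\end{thm}

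\begin{proof}
Fix $b\in A_+$ and $0<s<t$. There is nothing to prove if $t\geqslant\norm b$, so, by rescaling, we may assume that $t<\norm b=1$. Write $r=\frac{s+t}2$ and $h=h_{s,t}$.

By a theorem of I. Kaplansky (see 2.12.21 in \cite{Di}), every non-commutative $C^*$-algebra contains an element $z$ with $\norm z=1$ and $z^2=0$. The positive elements $c=z^*z$ and $d=zz^*$ are then orthogonal and of norm one. Let $g(\lambda)=\min\{\lambda,r\}$ and consider the positive norm one element
$$
a=c+g(d).
$$
By orthogonality, $(a-r)_+=(c-r)_+$ and $h(a)=h(c)+h(g(d))$, the last two summands being again orthogonal. As $h\circ g=1$ on $[r,1]$, we also have
\begin{equation}\label{room}
(d-r)_+\leqslant 2\big(h(g(d))-\tfrac12\big)_+\leqslant 2\big(h(a)-\tfrac12\big)_+.
\end{equation}

Let $f(\lambda)=\big((\lambda-r)_+/\lambda\big)^{1/2}$, with $f(0)=0$, and put $x=zf(c)$. Since $cz=0$, we have $x^2=0$. Moreover, $x^*x=(c-r)_+$ and $xx^*=(d-r)_+$. So, by Lemma \ref{jordan} and \eqref{room}, every Jordan $*$-automorphism $\theta$ satisfies
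\begin{equation}\label{moved}
(\theta(a)-r)_+=\theta\big((c-r)_+\big)\sim\theta\big((d-r)_+\big)\precsim\big(h(\theta(a))-\tfrac12\big)_+.
\end{equation}

By almost transitivity and Theorem \ref{kadison}, there are unitary multipliers $u_n$ and Jordan $*$-automorphisms $\theta_n$ such that $u_n\theta_n(a)\to b$. Taking absolute values, we find that $\theta_n(a)\to b$. For $n$ large and $\theta=\theta_n$, continuity of the functional calculus therefore gives
$$
\norm{(\theta(a)-r)_+-(b-r)_+}<t-r\qquad\text{and}\qquad\norm{h(\theta(a))-h(b)}<\tfrac12.
$$
Using (C3) twice and \eqref{moved} in between, we conclude that
$$
(b-t)_+\precsim(\theta(a)-r)_+\precsim\big(h(\theta(a))-\tfrac12\big)_+\precsim h(b),
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose $A$ is not commutative. By Theorem \ref{necessary}, it has property $(\star)$, so (1) fails by Proposition \ref{star}.

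Property $(\star)$ passes to quotients, as positive elements lift. It also passes to ideals, as Cuntz comparison within an ideal agrees with that of the ambient algebra. A non-zero simple ideal of a quotient of $A$ would thus be purely infinite without containing a non-zero projection, which is impossible. So (2) fails.

Finally, if $\tau$ is a tracial state, the dimension function $d_\tau(a)=\lim_n\tau(a^{1/n})$ is finite, additive on direct sums and monotone for $\precsim$. From $a\oplus a\precsim a$ we get $d_\tau(a)=0$, and hence $\tau(a)=0$, for all $a\in A_+$. This is absurd, so (3) fails as well.

The last statement follows from (2), since a simple commutative $C^*$-algebra is $\C$.
\end{proof}

In particular, if $L\neq\emptyset$ and $B$ is a non-commutative $C^*$-algebra that is simple or contains a non-zero projection, then $C_0(L)\otimes B$ is not almost transitive.


\section{Orbits in algebras with property $(\star)$}

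\subsection{Unitary implementation}
The main consequence of $(\star)$ is that finitely many elements can, after a small perturbation, be moved to a position orthogonal to the original one.

\begin{lemma}\label{displace}
Suppose $A$ has property $(\star)$ and $B\subseteq A$ is a hereditary subalgebra. Then, for all $x_1,\ldots,x_n\in B$ and $\eps>0$, there are $y_1,\ldots,y_n,z\in B$ such that $z^2=0$ and
$$
\norm{x_i-y_i}<\eps,\qquad z^*zy_i=y_i,\qquad y_iz=0.
$$
Moreover, $y_i$ is positive whenever $x_i$ is.
\end{lemma}

\begin{proof}
Put $b=\sum_i(x_i^*x_i+x_ix_i^*)$. For $t>0$, let $g_t$ be the function that is $0$ on $[0,t]$, $1$ on $[2t,\infty)$ and affine in between. As $x_i\in A_b$, we can choose $t$ so small that the elements $y_i=g_{2t}(b)x_ig_{2t}(b)$ satisfy $\norm{x_i-y_i}<\eps$.

Let $h=h_{t/2,t}$. By $(\star)$, we have $g_t(b)\precsim (b-t)_+\precsim h(b)$, so (C4) yields $z\in A$ with
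$$
z^*z=2\big(g_t(b)-\tfrac12\big)_+\qquad\text{and}\qquad zz^*\in A_{h(b)}.
$$
Both of these elements lie in $B$, whence $z\in B$. Since $g_t=1$ on the support of $g_{2t}$, we have $z^*zy_i=y_i$. Since $h$ vanishes on $[t,\infty)$, both $z^*z$ and $g_{2t}(b)$ are orthogonal to $zz^*$, which gives $z^2=0$ and $y_iz=0$.
\end{proof}

The next proof uses the device of approximating an element by a product of two nilpotents, which is known from the theory of stable $C^*$-algebras (see \cite{BRTTW}).

\begin{lemma}\label{implement}
Suppose $A$ has property $(\star)$ and let $\eps>0$.
\begin{itemize}
\item[(i)] For every $x\in A$, there is a unitary $u\in\tilde A$ with $\norm{x-u|x|}<\eps$.
\item[(ii)] Let $e\in A_+$ and let $c,d\in A_e$ be positive with $c\in I(d)$. Then there is a unitary $u\in A_e+\C1$ with $u\,p_\eps(c)\,u^*\leqslant p_0(d)$.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that every element $x$ of a hereditary subalgebra $B\subseteq A$ is a limit of invertible elements of $\tilde B$. Indeed, by Lemma \ref{displace}, $x$ is approximated by elements $y=z^*\cdot zy$, where $y,z\in B$ and $(z^*)^2=(zy)^2=0$. Such a $y$ is the limit of the invertible elements $(z^*+\lambda1)(zy+\lambda1)$ as $\lambda\to0$, $\lambda\neq0$.

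(i) Take invertible $x_n\in \tilde A$ with $x_n\to x$. Then $u_n=x_n|x_n|^{-1}$ is unitary and $|x_n|\to|x|$, so $u_n|x|\to x$.

(ii) By Proposition \ref{star}, $A$ is purely infinite, so $c\precsim d$. By (C4), there is $x$ with $x^*x=(c-\frac\eps2)_+$ and $xx^*\in A_d$. Then $x\in A_e$ and, by the claim, Theorem \ref{pedersen} applies to $x=w|x|$ in the algebra $A_e+\C1$. For $\delta=\sqrt{\eps/2}$, we have $p_\delta(|x|)=p_\eps(c)$, so the resulting unitary $u$ satisfies
$$
u\,p_\eps(c)\,u^*=w\,p_\eps(c)\,w^*\leqslant ww^*=p_0(xx^*)\leqslant p_0(d),
$$
which finishes the proof.
\end{proof}

\subsection{The distance formula}
We first treat positive elements with the same norm function. The argument interlaces their spectral projections. It is adapted from the work of A. Ciuperca and G. A. Elliott \cite{CE} on algebras of stable rank one (see also \cite{RS}).

\begin{lemma}\label{interlace}
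Suppose $A$ has property $(\star)$ and $a,b\in A_+$ satisfy $\check a=\check b$. Then, for every $r>0$, there is a unitary $u\in\tilde A$ with $\norm{uau^*-b}\leqslant 3r$.
\end{lemma}

\begin{proof}
We are free to replace $a$ and $b$ by unitary conjugates, as this does not alter their norm functions. By \eqref{level}, $(a-t)_+$ and $(b-t)_+$ generate the same ideal for every $t\geqslant0$. Set
$$
q_k=\begin{cases}p_{kr}(a)&\text{if $k\geqslant 0$ is even},\\ p_{kr}(b)&\text{if $k\geqslant 0$ is odd}.\end{cases}
$$
We show by induction on $n\geqslant1$ that, after conjugating $a$ and $b$, we can arrange that
$$
q_0\geqslant q_1\geqslant\ldots\geqslant q_n.
$$

For $n=1$, apply Lemma \ref{implement} (ii) with $e=a+b$, $c=b$, $d=a$ and $\eps=r$, and replace $b$ by $ubu^*$.

Now assume that the inequalities hold up to $n$. Suppose $n$ is odd; the even case is obtained by exchanging the roles of $a$ and $b$. Put
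$$
e=(a-(n-1)r)_+,\qquad c=(a-nr)_+,\qquad d=(b-nr)_+.
$$
Then $c\in A_e\cap I(d)$. Also $d\in A_e$, because $p_0(d)=q_n\leqslant q_{n-1}=p_0(e)$. So Lemma \ref{implement} (ii), with $\eps=r$, gives a unitary $u\in A_e+\C1$ such that
$$
u\,p_{(n+1)r}(a)\,u^*\leqslant q_n.
$$
Any element of $A_e+\C1$ commutes with every projection above $p_0(e)$, so $u$ commutes with $q_0,\ldots,q_{n-1}$. Replacing $a$ by $uau^*$, while keeping $b$, therefore leaves $q_0,\ldots,q_n$ unchanged and ensures that $q_{n+1}\leqslant q_n$. This completes the induction.

Since $q_k=0$ once $kr\geqslant\norm a=\norm b$, finitely many steps make the entire sequence $(q_k)$ decreasing. Let $m=2r(q_1+q_3+\ldots)$. By the spectral theorem, $\norm{b-m}\leqslant r$ and
$$
2r(q_2+q_4+\ldots)\leqslant a\leqslant 2r(q_0+q_2+\ldots).
$$
It follows that
$$
-2r\big((q_1-q_2)+(q_3-q_4)+\ldots\big)\leqslant a-m\leqslant 2r\big((q_0-q_1)+(q_2-q_3)+\ldots\big).
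$$
The two sums in large parentheses are projections. So $\norm{a-m}\leqslant 2r$ and $\norm{a-b}\leqslant3r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
By Proposition \ref{star}, $A$ has property $(\star)$. Let $\Delta(x,y)$ denote the infimum in the statement. It is a pseudometric on $A$ and, as $uxv$ and $x$ have the same norm function,
$$
\norm{\check x-\check y}_\infty\leqslant \Delta(x,y)\leqslant\norm{x-y}.
$$
By Lemma \ref{implement} (i), $\Delta(x,|x|)=0$ for all $x$. So it remains to prove that $\Delta(a,b)\leqslant\norm{\check a-\check b}_\infty$ for positive $a$ and $b$.

Both sides are continuous in $a$ and $b$. By Lemma \ref{displace}, we may thus assume that there is $z\in A$ with $z^*zb=b$ and $az=0$. Then $c=zbz^*$ is orthogonal to $a$. Also, $x=zb^{1/2}$ satisfies $x^*x=b$ and $xx^*=c$, so $\check c=\check b$. Let $r=\norm{\check a-\check b}_\infty$ and define
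$$
a'=a+(c-r)_+,\qquad b'=(a-r)_++c.
$$
The norm function of an orthogonal sum is the maximum of the norm functions of the summands. Hence $a'$ has norm function $\max\{\check a,(\check b-r)_+\}=\check a$, and similarly $b'$ has norm function $\check b$. By Lemma \ref{interlace}, $\Delta(a,a')=\Delta(b,b')=0$. Therefore
$$
\Delta(a,b)\leqslant\norm{a'-b'}=\max\big\{\norm{a-(a-r)_+},\norm{c-(c-r)_+}\big\}\leqslant r,
$$
which proves the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Suppose $A$ is non-commutative and almost transitive. Then (a) and (b) hold by Theorem \ref{necessary} and Proposition \ref{star}. Condition (c) follows from Theorem \ref{kadison}, since $u\theta(x)$ and $\theta(x)$ have the same norm function.

Conversely, assume (a), (b) and (c), and let $\norm x=\norm y=1$ and $\eps>0$. By (c), there is a Jordan $*$-automorphism $\theta$ such that the norm functions of $\theta(x)$ and $y$ are at uniform distance less than $\eps$. By Theorem \ref{main4}, there are unitaries $u,v\in\tilde A$ with $\norm{u\theta(x)v-y}<\eps$. As $u\theta(\cdot)v$ is an isometry of $A$, we see that $A$ is almost transitive.
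\end{proof}


\section{Almost transitivity of R\o rdam's algebra}

\subsection{Algebras with ideal lattice $[0,1]$}
When the ideals form an interval, Theorem \ref{main3} reduces to an elementary statement about monotone functions.

\begin{prop}\label{chain}
Let $A$ be a purely infinite $C^*$-algebra and let $t\mapsto J_t$ be an order isomorphism from $[0,1]$ onto its ideal lattice. Suppose $\Gamma$ is a uniformly dense set of increasing homeomorphisms of $[0,1]$ and that, for every $\gamma\in\Gamma$, there is a $*$-automorphism $\alpha_\gamma$ of $A$ with $\alpha_\gamma(J_t)=J_{\gamma(t)}$ for all $t$. Then $A$ is almost transitive.
\end{prop}

\begin{proof}
Being non-zero and purely infinite, $A$ is not commutative. Write $\check x(t)$ for $\check x(J_t)$. This is a non-increasing function with $\check x(0)=\norm x$ and $\check x(1)=0$.

We claim that $\check x$ is continuous. An order isomorphism preserves suprema and infima. So, for $t>0$, we have $J_t=\overline{\bigcup_{s<t}J_s}$ and hence $\check x(t)=\inf_{s<t}\check x(s)$. For $t<1$, we have $J_t=\bigcap_{s>t}J_s$, so the $*$-homomorphism $A/J_t\to\prod_{s>t}A/J_s$ is injective and therefore isometric. This means that $\check x(t)=\sup_{s>t}\check x(s)$, and the claim follows.

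If $x+J_t$ is a projection, then $\check x$ takes only the values $0$ and $1$ on $[t,1]$. By continuity, $\check x(t)=\check x(1)=0$. Thus (b) holds.

To verify (c), let $\norm x=\norm y=1$ and $0<\eps<1$. The functions
$$
f(t)=(1-\eps)\check x(t)+\eps(1-t),\qquad g(t)=(1-\eps)\check y(t)+\eps(1-t)
$$
are decreasing homeomorphisms of $[0,1]$, within $\eps$ of $\check x$ and $\check y$ respectively. Choose $\gamma\in\Gamma$ so close to $g^{-1}\circ f$ that $\norm{f-g\circ\gamma}_\infty<\eps$. The norm function of $\alpha_\gamma(x)$ is $\check x\circ\gamma^{-1}$, and
$$
\norm{\check x\circ\gamma^{-1}-\check y}_\infty=\norm{\check x-\check y\circ\gamma}_\infty<3\eps.
$$
So (c) holds and Theorem \ref{main3} applies.
\end{proof}

\subsection{A symmetric presentation of $\RA$}
In \cite{Ro2}, the algebra is defined from a sequence $(t_n)$ all of whose tails are dense in $[0,1)$. It is the inductive limit of the algebras $C_0([0,1),M_{2^n})$, $n\geqslant1$, under the maps
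$$
\varphi_n(f)(t)=\begin{pmatrix}f(t)&0\\0&f(\max\{t,t_n\})\end{pmatrix}.
$$
We let $\RA$ denote the algebra obtained when $(t_n)$ enumerates $Q=\Q\cap(0,1)$ without repetitions. It is separable and nuclear. For $t\in[0,1]$, let $I_t\subseteq\RA$ be the closure of the set of functions, at all stages of the limit, that vanish on $[t,1)$.

\begin{thm}[Mortensen \cite{Mo}, R\o rdam; Proposition 2.1 and Corollary 5.3 in \cite{Ro2}]\label{rordam}
The map $t\mapsto I_t$ is an order isomorphism from $[0,1]$ onto the ideal lattice of $\RA$. Moreover, $\RA\cong\RA\otimes\OO_\infty$.
\end{thm}

The enumeration of $Q$ plays no essential role in the construction. Removing it produces the automorphisms that we need, without any appeal to classification theory. Let $\Gamma$ be the group of increasing homeomorphisms $\gamma$ of $[0,1]$ with $\gamma(Q)=Q$. It contains the piecewise affine increasing homeomorphisms whose graphs have rational vertices, so it is uniformly dense among all increasing homeomorphisms.

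\begin{lemma}\label{action}
For every $\gamma\in\Gamma$, there is a $*$-automorphism $\alpha_\gamma$ of $\RA$ with $\alpha_\gamma(I_t)=I_{\gamma(t)}$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
For a finite set $F\subseteq Q$, let $M_F=\bigotimes_{q\in F}M_2$. Its diagonal matrix units are indexed by the subsets $S\subseteq F$: we let $e_S$ be the elementary tensor with $e_{22}$ in the positions $q\in S$ and $e_{11}$ in the others. Put $A_F=C_0([0,1),M_2\otimes M_F)$ and, for $F\subseteq G$, define an injective $*$-homomorphism $\varphi_{G,F}\colon A_F\to A_G$ by
$$
\varphi_{G,F}(f)(t)=\sum_{S\subseteq G\setminus F}f\big(\max(S\cup\{t\})\big)\otimes e_S,
$$
where $M_G$ is identified with $M_F\otimes M_{G\setminus F}$. Since taking maxima is associative and commutative, $\varphi_{H,G}\circ\varphi_{G,F}=\varphi_{H,F}$ whenever $F\subseteq G\subseteq H$. We thus have an inductive system indexed by the finite subsets of $Q$. Along the cofinal sequence of sets $\{t_1,\ldots,t_{n-1}\}$, it is the system defining $\RA$, so its limit is $\RA$.

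Given $\gamma\in\Gamma$, let $\sigma\colon M_2\otimes M_F\to M_2\otimes M_{\gamma(F)}$ be the isomorphism that moves the tensor factor in position $q$ to position $\gamma(q)$. Define an isomorphism $\alpha_F\colon A_F\to A_{\gamma(F)}$ by
$$
\alpha_F(f)(t)=\sigma\big(f(\gamma^{-1}(t))\big).
$$
As $\gamma$ is increasing,
$$
\gamma^{-1}\big(\max(\gamma(S)\cup\{t\})\big)=\max\big(S\cup\{\gamma^{-1}(t)\}\big),
$$
and it follows that $\alpha_G\circ\varphi_{G,F}=\varphi_{\gamma(G),\gamma(F)}\circ\alpha_F$. So the $\alpha_F$ induce an automorphism $\alpha_\gamma$ of $\RA$. Finally, $f$ vanishes on $[t,1)$ if and only if $\alpha_F(f)$ vanishes on $[\gamma(t),1)$, whence $\alpha_\gamma(I_t)=I_{\gamma(t)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $B$ be a simple $C^*$-algebra. By Theorem \ref{rordam}, $\RA\otimes B$ absorbs $\OO_\infty$ and hence is purely infinite.

Let $J$ be an ideal of $\RA\otimes B$ and consider the ideal $I=\{f\in\RA\mid f\otimes B\subseteq J\}$ of $\RA$. Each $A_F\otimes B$ is the algebra of $C_0$-functions from $[0,1)$ into a simple $C^*$-algebra. Its ideals are therefore given by vanishing on closed subsets of $[0,1)$, and so have the form $I'\otimes B$ for an ideal $I'$ of $A_F$. It follows that $J\cap(A_F\otimes B)\subseteq I\otimes B$ for every $F$. As the union of these intersections is dense in $J$, we get $J=I\otimes B$. Distinct ideals $I$ give distinct ideals $I\otimes B$, as one sees by applying slice maps.

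Hence $t\mapsto I_t\otimes B$ is an order isomorphism from $[0,1]$ onto the ideal lattice of $\RA\otimes B$. In particular, $\RA\otimes B$ is prime. By Lemma \ref{action}, Proposition \ref{chain} applies with the automorphisms $\alpha_\gamma\otimes{\rm id}_B$, so $\RA\otimes B$ is almost transitive. Taking $B=\C$ gives the statement for $\RA$.
\end{proof}

\subsection{Transitivity and embeddings}

\begin{cor}
There is an infinite-dimensional prime $C^*$-algebra with a transitive norm.
\end{cor}

\begin{proof}
Let $\RA_{\mathcal U}$ be the ultrapower of $\RA$ along a free ultrafilter on $\N$. Represent two of its unit vectors $x,y$ by sequences $(x_n)$, $(y_n)$ of unit vectors. Isometries $T_n$ of $\RA$ with $\norm{T_nx_n-y_n}<1/n$ induce an isometry of $\RA_{\mathcal U}$ sending $x$ to $y$. So $\RA_{\mathcal U}$ is transitive.

The elements $c_n=(x_n^*x_n-1+\frac1n)_+$ and $d_n=(y_ny_n^*-1+\frac1n)_+$ are non-zero. As $\RA$ is prime, there is a norm one element $z_n\in c_n\RA d_n$, and then $\norm{x_nz_ny_n}\geqslant1-\frac1n$. Thus $x\RA_{\mathcal U}y\neq\{0\}$, which shows that $\RA_{\mathcal U}$ is prime.
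\end{proof}

Note that $\RA\otimes B$ contains the cone $C_0([0,1),B)$. By a theorem of J. Gabe \cite{Ga}, a separable exact $C^*$-algebra embeds into the cone over $\OO_2$ provided that its primitive ideal space has no non-empty compact open subsets. This leads to the following characterisation.

\begin{cor}\label{embedding}
A separable exact $C^*$-algebra $D$ is $*$-isomorphic to a subalgebra of an almost transitive $C^*$-algebra of dimension greater than one if and only if $\Prim(D)$ has no non-empty compact open subsets.
\end{cor}

\begin{proof}
If there are no such subsets, then $D$ embeds into $\RA\otimes\OO_2$ by Gabe's theorem, and this algebra is almost transitive by Theorem \ref{main1}.

Conversely, suppose $D\subseteq A$, where $A$ is almost transitive, and let $U\subseteq\Prim(D)$ be non-empty, compact and open. Let $K$ be the ideal of $D$ corresponding to $U$. Norm functions are lower semicontinuous on $\Prim(D)$, so, by compactness, a finite sum of positive elements gives us $d\in K_+$ with $\norm{d+P}>1$ for all $P\in U$. Then $(d-1)_+$ generates $K$ as an ideal of $D$. Hence every ideal of $A$ containing $(d-1)_+$ also contains $d$. By \eqref{level}, the norm function of $d$, computed in $A$, takes no value in $(0,1]$. So $a=\min\{d,1\}$ is a unit vector whose norm function takes only the values $0$ and $1$.

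By Theorem \ref{kadison}, this property is preserved by isometries. It also passes to limits, so it holds for every unit vector of $A$. If $J$ were a non-zero proper ideal of $A$, we could choose a unit vector $x\in J$ and some $y\notin J$. For small $\lambda>0$, the norm function of $(x+\lambda y)/\norm{x+\lambda y}$ would then take a value in $(0,1)$ at $J$. So $A$ is simple, and $A=\C$ by Theorem \ref{main2}.
\end{proof}


\section{Questions and further comments}

Theorem \ref{main3} reduces almost transitivity to a condition on an action on the ideal lattice, but it does not tell us which lattices occur. In the separable examples constructed here, the lattice is $[0,1]$.

\begin{prob}
Which topological spaces are primitive ideal spaces of separable, non-commutative, almost transitive $C^*$-algebras?
\end{prob}

Kirchberg and R\o rdam \cite{KR2} showed that $\RA$ absorbs $\OO_2$. We have seen that almost transitivity implies pure infiniteness, and it may well imply more.

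\begin{prob}
Let $A$ be a separable, nuclear, non-commutative, almost transitive $C^*$-algebra. Is $A\cong A\otimes\OO_2$?
\end{prob}

The proof of necessity in Corollary \ref{embedding} used neither separability nor exactness, and we do not know whether they are needed for sufficiency. Finally, Theorem \ref{main2} suggests a form in which the problem on $JB^*$-triples studied in \cite{BR1} could still have a positive answer.

\begin{prob}
Is every almost transitive $JB^*$-triple without non-trivial closed ideals a Hilbert space?
\end{prob}


\end{document}
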